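\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\NN{{\mathbb N}}
\def\st{\colon\,}

\begin{document}

\title{Greedy augmentation, choosability, and girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Kostochka, Reiniger, West, and Zhu proved that in a suitably tall
complete $d$-ary tree, each leaf can be joined to $r$ more of its ancestors so
that the resulting graph is bipartite and has girth at least $g$.  We replace
their double induction with one greedy step, repeated until no edge is missing.

We also derive their theorem on sparse non-$k$-choosable bipartite graphs of
large girth without induction on $k$.  It suffices to take two such augmented
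trees with $d=r=k-1$ and join their roots by an edge.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

A \emph{$k$-list assignment} $L$ on a graph gives each vertex $v$ a set $L(v)$
of $k$ colors, and an \emph{$L$-coloring} is a proper coloring in which each
vertex receives a color from its list.  The graph is \emph{$k$-choosable} when
it has an $L$-coloring for every such $L$.  For bipartite graphs, Alon and
Tarsi found a sufficient condition in terms of density.

\begin{theorem}[\cite{AT}]\label{thm:AT}
A bipartite graph is $k$-choosable if none of its subgraphs has average degree
exceeding $2(k-1)$.
\end{theorem}

Alon, Kostochka, Reiniger, West, and Zhu~\cite{AKRWZ} showed that a single
extra edge can destroy the conclusion, however large the girth.  (Our graphs
are finite and simple, and $\NN$ is the set of positive integers.)

\begin{theorem}[\cite{AKRWZ}]\label{thm:choice}
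For all $k,g\in\NN$, some bipartite graph of girth at least $g$ fails to be
$k$-choosable although each of its proper subgraphs has average degree at most
$2(k-1)$.
\end{theorem}

Their examples are built from trees.  In a rooted tree, a \emph{leaf} is a
vertex with no children.  The tree is \emph{complete $d$-ary of height $m$} if
all leaves are at distance $m$ from the root and all other vertices have $d$
children.  An \emph{augmenting edge} is an added edge joining a leaf to an
ancestor other than its parent.  A \emph{$(d,r,g)$-graph} is a bipartite graph
of girth at least $g$ that arises from a complete $d$-ary tree, its
\emph{underlying tree}, by adding $r$ augmenting edges at every leaf.  The
central result of~\cite{AKRWZ} is that these graphs always exist.

\begin{theorem}[\cite{AKRWZ}]\label{thm:trees}
Every choice of $d,r,g\in\NN$ admits a $(d,r,g)$-graph.
\end{theorem}

The proof in~\cite{AKRWZ}, the only earlier one we know, is a double induction
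on $g$ and $r$, carried out for all $d$ at once.  It alternates between two
constructions.  One trades augmenting edges for girth.  The other gains an
augmenting edge by composing two augmented trees, one of which has far larger
branching.  Theorem~\ref{thm:choice} is then obtained by a further induction on
$k$, which prunes the tree, shifts some augmenting edges to correct their
parity, and installs the example for $k-1$ at every leaf.

We give short, self-contained proofs of both theorems.  In
Section~\ref{sec:trees} we prove Theorem~\ref{thm:trees} with $d$, $r$, and $g$
fixed throughout.  The tree grows upward, and each step supplies one missing
edge to each vertex in a maximal set of widely separated vertices.  Joining
distant vertices of deficient degree is an old way to obtain large girth, going
back to Erd\H{o}s and Sachs~\cite{ES}.  The difficulty here is that each step
also copies the graph, so the total number of missing edges may well increase.
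Our observation is that the numbers of missing edges at distances
$0,1,\dots,g-1$ from an unfinished leaf decrease \emph{lexicographically}.

In Section~\ref{sec:appl} we prove Theorem~\ref{thm:choice}.  Three ideas used
there are taken from~\cite{AKRWZ}: counting edges by an orientation, giving
each tree edge its own color, and letting a coloring select a path to a leaf.
What is new is that a single leaf already blocks the coloring, so no smaller
example has to be installed there.  The other applications in~\cite{AKRWZ},
including graphs and hypergraphs with large girth and chromatic number, need
only the statement of Theorem~\ref{thm:trees}, and we do not repeat them.
Section~\ref{sec:height}, which is not needed for either theorem, bounds the
height of our trees.

\section{Augmented trees}\label{sec:trees}

Fix $d,r,g\in\NN$.  We work with augmented trees in which some edges may still
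be missing.

\begin{definition}\label{def:partial}
A \emph{partial graph} is a graph $G$ of girth at least $g$ consisting of a
complete $d$-ary tree of positive even height and at most $r$ augmenting edges
at each leaf, each joining vertices at odd distance in the tree.

The \emph{deficit} of a leaf is $r$ minus the number of augmenting edges at it.
The root has deficit $1$ (it lacks a parent), and all other vertices have
deficit $0$.  A vertex is \emph{deficient} if its deficit is positive.  The
\emph{profile} of a leaf $x$ is $(p_0,\dots,p_{g-1})$, where $p_j$ is the sum
of the deficits of the vertices at distance exactly $j$ from $x$ in $G$.
\end{definition}

We compare profiles lexicographically: of two distinct profiles, the smaller is
the one with the smaller entry in the first position where they differ.  There
is no infinite strictly decreasing sequence of profiles, since in such a
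sequence $p_0$ would eventually be constant, then $p_1$, and so on through
$p_{g-1}$.

\begin{lemma}\label{lem:step}
For every partial graph $G$ there is a partial graph $G'$, with height larger
by $2$, such that each deficient leaf of $G'$ has a strictly smaller profile
than some deficient leaf of $G$.
\end{lemma}

The lemma yields Theorem~\ref{thm:trees} at once.  Start with the complete
$d$-ary tree of height $2$, and apply the lemma as long as there is a deficient
leaf.  The largest profile of a deficient leaf strictly decreases at each step,
so we reach a partial graph with no deficient leaf.  Its edges all join levels
of opposite parity, so it is bipartite and hence is a $(d,r,g)$-graph.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $S$ be maximal among the sets of deficient vertices of $G$ that contain the
root and have pairwise distances at least $g$ in $G$.  Take a complete $d$-ary
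tree of height $2$.  Replace each of its leaves $z$ with a separate copy of $G$
rooted at $z$, and make the parent of $z$ adjacent to all vertices of $S$ in
that copy.  Call the result $G'$.

If $G$ has height $m$, then the underlying tree of $G'$ is complete $d$-ary of
height $m+2$.  Each new augmenting edge joins a previously deficient leaf to
its ancestor at the odd distance $m+1$.  Each copy of $G$ is attached to the
rest of $G'$ through a single vertex $u$, and the vertices outside the copies
induce a star.  Hence a cycle in $G'$ either lies in one copy or consists of
such a vertex $u$ and a path in one copy joining two vertices of $S$.  Either
way its length is at least $g$, so $G'$ is a partial graph.  Within each copy,
the deficit has dropped by $1$ at every vertex of $S$ (including the old root)
and is unchanged elsewhere.

Now let $x'$ be a deficient leaf of $G'$.  It is a copy of a deficient leaf $x$
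of $G$.  Let $i$ be the distance from $x$ to $S$ in $G$; the maximality of $S$
gives $i\le g-1$.  A path from $x'$ can leave its copy of $G$ only through $S$,
so it needs at least $i+1$ edges to do so.  Thus for $j\le i$, the vertices at
distance $j$ from $x'$ in $G'$ are precisely those vertices of this copy that
correspond to vertices at distance $j$ from $x$ in $G$.  For $j<i$ none of them
is in $S$, and for $j=i$ at least one is.  In passing from $x$ to $x'$, the
entries $p_0,\dots,p_{i-1}$ are therefore unchanged, and $p_i$ strictly
decreases.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Choosability}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
For $k=1$ the graph $K_2$ suffices, so assume $k\ge2$.  Form $G$ from two
disjoint $(k-1,k-1,g)$-graphs by adding an edge $e_0$ joining their roots.
Since $e_0$ is a cut-edge, $G$ is bipartite and has girth at least $g$.  Let
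$T$ be the tree formed by $e_0$ and the two underlying trees.  Every non-leaf
vertex has degree $k$ in $T$, and the neighbors in $G$ of a leaf are $k$ of its
ancestors.

Leave $e_0$ unoriented, orient the other edges of $T$ from parent to child, and
orient the augmenting edges away from the leaves.  Every vertex now has
outdegree $k-1$.  A subgraph $H$ with more than $(k-1)|V(H)|$ edges must
therefore contain $e_0$ and every edge of $G$ directed out of a vertex of $H$.
Since every vertex is reachable from one of the two roots, this forces $H=G$.
Thus proper subgraphs have average degree at most $2(k-1)$.

We use the edges of $T$ as colors.  For a non-leaf vertex $u$, let $L(u)$ be
the set of edges of $T$ incident to $u$.  For a leaf $v$ and an ancestor $u$ of
$v$, let $e(u,v)$ be the first edge on the path from $u$ to $v$ in $T$, and put
\[
L(v)=\{e(u,v)\st u\in N_G(v)\}.
\]
Distinct ancestors give distinct edges, so all lists have size $k$.

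Suppose that $f$ is an $L$-coloring.  The roots are adjacent, so one of them,
say $u_0$, does not have color $e_0$.  Hence $f(u_0)=u_0u_1$ for some child
$u_1$ of $u_0$.  If $u_1$ is not a leaf, then $f(u_1)\ne f(u_0)$ forces
$f(u_1)=u_1u_2$ for some child $u_2$ of $u_1$.  Continuing in this way, we
reach a leaf $v$ such that $f(u)=e(u,v)$ for every ancestor $u$ of $v$.  Now
every color in $L(v)$ appears on a neighbor of $v$, a contradiction.
\end{proof}

\subsection{Restricted list colorings}

It is also shown in~\cite{AKRWZ} that Theorem~\ref{thm:choice} remains true
when adjacent lists are required to have exactly one common color.  The lists
above already meet this requirement.

\begin{proposition}\label{prop:sep}
The list assignment in the proof of Theorem~\ref{thm:choice} satisfies
$|L(u)\cap L(v)|=1$ for all $uv\in E(G)$.
\end{proposition}
\begin{proof}
Adjacent non-leaf vertices share only the edge joining them.  If $v$ is a leaf
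and $u\in N_G(v)$, then $e(u,v)$ lies in both lists.  Since $L(v)$ consists of
edges on the path from its root to $v$, the only other possible common color is
the edge joining $u$ to its parent $w$.  That edge is in $L(v)$ only if $w$ is
adjacent to $v$, which would create a triangle.
\end{proof}

\section{The height of the trees in Theorem~\ref{thm:trees}}\label{sec:height}

The construction in~\cite{AKRWZ} gives a bound of Ackermann type on the height.
Alon~\cite{A} proved that such growth in $g$ is unavoidable, even for $d=2$ and
$r=1$.  The greedy process also yields a bound of this type.  For fixed $d$ and
$r$, let $D(n)=rd^{2n}+1$.  Define $F_0(n)=n+1$, and let $F_{j+1}(n)$ be the
result of applying $F_j$ repeatedly, $D(n)+1$ times, starting from $n$.

\begin{proposition}\label{prop:height}
The $(d,r,g)$-graph constructed in Section~\ref{sec:trees} has height at most
$2F_g(1)$.
\end{proposition}
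\begin{proof}
Call $n$ \emph{active} if the process reaches height $2n$ and still has a
deficient leaf there.  For active $n$, let $\rho(n)$ be the largest profile of
such a leaf.  Its entries are at most $D(n)$, which bounds the total deficit.
We prove by induction on $j$, for $0\le j\le g$, that whenever $F_j(n)$ is
active, $\rho(n)$ and $\rho(F_j(n))$ differ within their first $g-j$ entries.
For $j=0$ this holds by Lemma~\ref{lem:step}.

Suppose that the claim holds for some $j<g$, that $F_{j+1}(n)$ is active, and
that $\rho(n)$ and $\rho(F_{j+1}(n))$ agree in their first $g-j-1$ entries.
Since $\rho$ is decreasing, these entries are constant between $n$ and
$F_{j+1}(n)$.  By the claim for $j$, the next entry drops with each of the
$D(n)+1$ applications of $F_j$.  This is impossible, since it starts at a value
at most $D(n)$ and remains nonnegative.

For $j=g$ the conclusion of the claim cannot hold, so $F_g(1)$ is not active.
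\end{proof}

\end{document}
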